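\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand\cE{\mathcal{E}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\cW{\mathcal{W}}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\kk{\Bbbk}
\newcommand\bE{\mathbf{E}}
\newcommand\bH{\mathbf{H}}
\newcommand\fD{\mathfrak{D}}
\newcommand\fM{\mathfrak{M}}
\newcommand\fN{\mathfrak{N}}
\newcommand\fS{\mathfrak{S}}
\newcommand\rD{\mathrm{D}}
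\newcommand\rH{\mathrm{H}}
\newcommand\rR{\mathrm{R}}
\newcommand\rS{\mathrm{S}}
\newcommand\st{\mathrm{st}}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Beauville-Voisin filtrations on arbitrary moduli spaces]{Beauville-Voisin filtrations on zero cycles of arbitrary moduli spaces of semistable objects on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Zhang proved that the filtrations of Voisin and of Shen-Yin-Zhao agree on the zero cycles of a Bridgeland moduli space on a K3 surface, provided that the Mukai vector is primitive and the stability condition is generic. We remove both assumptions. On every moduli space of semistable objects we determine the group of zero cycles, its filtrations, and the dimension of each rational equivalence orbit. The main tool is a sharp bound for the position in O'Grady's filtration of any family of complexes with constant second Chern class. We also prove that Voisin's filtration is a birational invariant of all projective hyper-K\"ahler manifolds. As an application, the filtrations agree on every hyper-K\"ahler birational model of O'Grady's ten-dimensional moduli spaces.
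\end{abstract}

\subjclass[2020]{14C25; 14J28; 14F08; 14J42}
\keywords{Beauville-Voisin filtration, singular moduli space, O'Grady's tenfold, hyper-K\"ahler}

\maketitle

\section{Introduction}

Let $X$ be a complex projective K3 surface. By a theorem of Beauville and Voisin \cite{BV04}, all points on rational curves in $X$ have the same class $o\in\CH_0(X)$, and every product of two divisors is a multiple of $o$. O'Grady \cite{OG13} measures how far a zero cycle is from $\ZZ\cdot o$ by the subsets
$$\rS_i(X)=\{x_1+\dots+x_i+n\cdot o~|~x_j\in X,\ n\in\ZZ\}\subseteq \CH_0(X).$$
We call $\lambda(\zeta)=\min\{i~|~\zeta\in\rS_i(X)\}$ the \emph{level} of $\zeta$, and we put $\lambda(E)=\lambda(c_2(E))$ for $E\in\rD^b(X)$.

The Beauville-Voisin conjecture asks for a filtration on the Chow groups of a projective hyper-K\"ahler manifold $M$ which splits the conjectural Bloch-Beilinson filtration. Let $\dim M=2d$, and let $O_y$ be the set of points rationally equivalent to $y\in M$. Voisin's candidate \cite{Voi16} on zero cycles is
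$$\rS_i\CH_0(M)=\left<[y]~|~\dim O_y\geq d-i\right>.$$
When $M=M_\sigma(v)$ is a Bridgeland moduli space on $X$, Shen, Yin and Zhao \cite{SYZ20} proposed
$$\rS_i^{\rm SYZ}\CH_0(M)=\left<[E]~|~\lambda(E)\leq i\right>.$$

Suppose that $v$ is primitive and $\sigma$ is $v$-generic, so that $M$ is smooth. Then $c_2$ detects rational equivalence of points by Marian-Zhao \cite{MZ20}, and $\rS_\bullet^{\rm SYZ}\subseteq\rS_\bullet$ by \cite{SYZ20}. Li and Zhang \cite[Theorem 1.1]{LZ22} proved that the two filtrations are equal. Chen, Li, Zhang and Zhang \cite{CLZZ} treat twisted K3 surfaces and formulate the comparison point by point, again for primitive $v$ and generic $\sigma$.

Both filtrations make sense without these two assumptions. Let $\Stab^\dag(X)$ be Bridgeland's distinguished component of the space of stability conditions. For any $\sigma\in\Stab^\dag(X)$ and any $v$, there is a proper algebraic space $M_\sigma(v)$ of S-equivalence classes of $\sigma$-semistable objects. It is singular in general, it need not have a symplectic resolution, and its dimension can exceed $v^2+2$. Our main result covers all these spaces.

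\begin{theorem}\label{mainthm}
Let $v$ be any Mukai vector and $\sigma\in\Stab^\dag(X)$ any stability condition such that $M=M_\sigma(v)$ is nonempty. Then $\dim M=2d$ is even, and for all $E,F\in M$ the following hold.
\begin{enumerate}
\item $[E]=[F]$ in $\CH_0(M)$ if and only if $c_2(E)=c_2(F)$ in $\CH_0(X)$.
\item $\dim O_E=d-\lambda(E)$, and the union of the subvarieties of $O_E$ of this dimension is Zariski dense in $M$.
\end{enumerate}
In particular,
$$\rS_\bullet^{\rm SYZ}\CH_0(M)=\rS_\bullet\CH_0(M).$$
\end{theorem}

The proof in \cite{LZ22} identifies $M$ with a moduli space of stable vector bundles, which is impossible when $M$ is singular. We use instead an inequality that involves no stability at all. Write $d(E)=\frac12\dim\Ext^1(E,E)$.

\begin{theorem}\label{thm:KS}
Let $Y$ be a smooth irreducible variety and let $\cE\in\rD^b(Y\times X)$ be such that $c_2(\cE_y)\in\CH_0(X)$ does not depend on $y\in Y$. Then for general $y$,
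$$\lambda(\cE_y)+\operatorname{rank}\left(T_yY\to\Ext^1(\cE_y,\cE_y)\right)\leq d(\cE_y),$$
where the arrow is the Kodaira-Spencer map.
\end{theorem}

When $Y$ is a point, this is \cite[Theorem 0.1]{SYZ20}. For ideal sheaves of points it is due to Voisin \cite{Voi15}, and for the stable bundles considered in \cite{LZ22} it is Theorem 3.1 there. By Theorem \ref{mainthm}(2), equality is attained for the second Chern class of every stable object.

Other filtrations have been defined by Barros, Flapan, Marian and Silversmith \cite{BFMS19} and by Vial \cite{Vi20}; we recall them in Section \ref{sec:app}. On smooth moduli spaces they were compared with $\rS^{\rm SYZ}_\bullet$ in those papers, and by Mazzanti \cite{Maz26} in the twisted case. The comparison also holds in our generality, with integer coefficients.

\begin{theorem}\label{mainthm2}
For $M$ as in Theorem \ref{mainthm}, we have
$$\rS^{\rm small}_\bullet\CH_0(M)=\rS^{\rm BFMS}_\bullet\CH_0(M)=\rS_\bullet\CH_0(M)=\rS_\bullet^{\rm SYZ}\CH_0(M)=\rR_\bullet\CH_0(M).$$
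Moreover, $\CH_0(M)$ is isomorphic to $\CH_0(X^{[d]})$ as a filtered group.
\end{theorem}

Li and Zhang deduced from their theorem that Voisin's filtration is a birational invariant of smooth moduli spaces. In \cite{CLZZ} this is extended to manifolds of $K3^{[n]}$-type whose algebraic Markman-Mukai lattice is isotropic. We prove it with no restriction on the deformation type.

\begin{theorem}\label{thm:bir}
Let $f:N\dashrightarrow N'$ be a birational map between projective hyper-K\"ahler manifolds. For every $y\in N$, the class $f_*[y]$ is the class of a point $y'\in N'$, and $\dim O_y=\dim O_{y'}$. In particular, $f_*\rS_\bullet\CH_0(N)=\rS_\bullet\CH_0(N')$.
\end{theorem}

As a consequence, Theorems \ref{mainthm} and \ref{mainthm2} hold on all hyper-K\"ahler birational models of O'Grady's ten-dimensional moduli spaces (Theorem \ref{thm:OG}). For the motive of O'Grady's resolution see \cite{FFZ21}, and for zero cycles on his sixfolds see \cite{MV22}.

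\subsection*{Conventions}
Chow groups have integer coefficients unless indicated otherwise. On singular spaces they are the usual groups of cycles modulo rational equivalence. We write $\hom=\dim\Hom$. For $E\in\rD^b(X)$ we set
$$z(E)=c_2(E)-\deg c_2(E)\cdot o .$$
This is additive on $K_0(X)$ by \cite{BV04}, so it is defined on S-equivalence classes. We use the following standard facts.
\begin{itemize}
\item[(F1)] If $V$ is smooth and projective with $\Alb(V)=0$, then $\CH_0(V)$ is torsion free \cite{Roi80}, and its degree zero part is a $\QQ$-vector space.
\item[(F2)] $(x-o)\times(x-o)=0$ in $\CH_0(X^2)$ for all $x\in X$ \cite[Proposition 2.6]{BV04}.
\item[(F3)] There is an ample curve $C\subset X$ with rational components, and every point of $X$ lies on a curve of geometric genus at most one (see \cite{BV04}). Such a curve meets $C$. Using the group law on its normalization, we find for all $x\in X$ and $t\in\QQ$ a point $x'$ with $x'-o=t(x-o)$.
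\item[(F4)] The union of the curves all of whose points have class $o$ is Zariski dense in $X$, and so is each orbit $O_x$ \cite[Lemmas 2.3 and 3.5]{Voi15}.
\end{itemize}

\section{Kodaira-Spencer maps and degeneracy loci}\label{sec:KS}

In this section we prove Theorem \ref{thm:KS}. As in \cite{SYZ20}, we break a complex into simple sheaves, and as in \cite{Voi15,LZ22}, we pass from vector bundles to points by degeneracy loci. The new point is to control the number of moduli at each step. We count moduli with derivations of $\CC$, which saves us from constructing filtrations in families.

Fix a countable algebraically closed field $\kk\subset\CC$ and a model $X_\kk$ of $X$. All line bundles on $X$, and the class $o$, are defined over $\kk$. For a field $\kk\subseteq L\subseteq\CC$, let $\fD_L$ be the $\CC$-vector space of $L$-linear derivations of $\CC$, and put $\fD=\fD_\kk$. If $L'/L$ is finitely generated, then $\dim\fD_L/\fD_{L'}=\trdeg(L'/L)$.

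A derivation $\xi\in\fD$ gives a homomorphism of $\kk$-algebras $\CC\to\CC[\epsilon]$, $a\mapsto a+\xi(a)\epsilon$, where $\epsilon^2=0$. Base change along it is an exact functor which sends $E\in\rD^b(X)$ to a first order deformation $E_\xi$ of $E$. Taking the class of $E_\xi$, we obtain a linear map
$$\kappa_E:\fD\to\Ext^1(E,E).$$
It has the following properties by construction.
\begin{itemize}
\item[(K1)] If $E$ is defined over $L$, then $\kappa_E$ vanishes on $\fD_L$.
\item[(K2)] Let $\cE$ be a family over a smooth variety $Y$, both defined over $\kk$. Let $y\in Y(\CC)$ be $\kk$-generic, that is, lying over the generic point of $Y_\kk$. Then $\kappa_{\cE_y}$ is the composition of the natural surjection $\fD\to T_yY$ with the Kodaira-Spencer map.
\item[(K3)] An autoequivalence whose kernel is defined over $\kk$ preserves $d(E)$ and $\ker\kappa_E$.
\end{itemize}

\begin{definition}
For a finite list $\bE=(E_1,\dots,E_m)$ of objects of $\rD^b(X)$, we set
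$$K(\bE)=\bigcap_i\ker\kappa_{E_i},\qquad \delta(\bE)=\sum_i d(E_i)-\codim_{\fD}K(\bE).$$
\end{definition}

The first lemma refines Mukai's inequality for $\Ext^1$ (cf.~\cite[Section 1.1]{SYZ20}).

\begin{lemma}\label{lem:triangle}
For an exact triangle $F\to E\to G\to F[1]$ and any list $\bH$, we have
$$\delta(F,G,\bH)\leq\delta(E,\bH)+\hom(F,G).$$
\end{lemma}

\begin{proof}
Let $I$ be the image of $\Ext^1(G,F)\to\Ext^1(E,E)$, and let $e:G\to F[1]$ be the connecting morphism. If $\xi\in K(F,G)$, we can trivialize $F_\xi$ and $G_\xi$. The morphism $G_\xi\to F_\xi[1]$ then becomes $e+\epsilon e'$ with $e'\in\Ext^1(G,F)$, and $\kappa_E(\xi)$ is the image of $e'$. Hence $\kappa_E(K(F,G))\subseteq I$, and
\begin{equation}\label{eq:codim}
\codim K(E,\bH)\leq\codim K(F,G,\bH)+\dim I.
\end{equation}

The complex $\RHom(E,E)$ has a filtration with graded pieces
$$\RHom(G,F),\qquad \RHom(F,F)\oplus\RHom(G,G),\qquad \RHom(F,G).$$
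The induced filtration on $\Ext^1(E,E)$ is $I\subseteq I'\subseteq\Ext^1(E,E)$, where $I'$ is the kernel of the map to $\Ext^1(F,G)$. By Serre duality $I'=I^\perp$, so $\dim I'/I=2d(E)-2\dim I$. The spectral sequence has three columns, so it identifies $I'/I$ with the middle cohomology of
$$\Hom(F,G)\to\Ext^1(F,F)\oplus\Ext^1(G,G)\to\Ext^2(G,F).$$
Both outer terms have dimension $\hom(F,G)$. Therefore
$$\dim I\leq d(E)-d(F)-d(G)+\hom(F,G),$$
and we conclude by \eqref{eq:codim}.
\end{proof}

The count in the next lemma is adapted from Crawley-Boevey's count for modules over preprojective algebras \cite{CB03}.

\begin{lemma}\label{lem:JH}
Let $E$ be a Gieseker semistable sheaf or a $\sigma$-semistable object, and let $F_1,\dots,F_m$ be its distinct Jordan-H\"older factors. Then $\delta(F_1,\dots,F_m,\bH)\leq\delta(E,\bH)$ for any list $\bH$.
\end{lemma}

\begin{proof}
We work in the abelian category of semistable objects with the same reduced Hilbert polynomial, or the same phase, as $E$. Let $F$ be a stable quotient of $E$. Put $E_0=E$ and define $n_j$ and $E_{j+1}$ inductively by the evaluation sequences
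$$0\to E_{j+1}\to E_j\to F^{\oplus n_j}\to0,\qquad n_j=\hom(E_j,F).$$
Let $s\geq1$ be the first index with $n_s=0$. We have $d(F^{\oplus n})=n^2d(F)$ and $K(F^{\oplus n})=K(F)$ for $n>0$. So $s$ applications of Lemma \ref{lem:triangle} give
$$\delta(E_s,F,\bH)+d(F)\Big(\sum_{j<s}n_j^2-1\Big)\leq\delta(E,\bH)+\sum_{j<s}n_jn_{j+1}.$$
If $d(F)=0$, the restriction $\Hom(E_0,F)\to\Hom(E_1,F)$ is both zero and surjective, so $n_1=0$. If $d(F)\geq1$, we use
$$\sum_{j<s}n_j^2-\sum_{j<s}n_jn_{j+1}=\frac12\Big(n_0^2+\sum_{j<s}(n_j-n_{j+1})^2\Big)\geq1.$$
In both cases $\delta(E_s,F,\bH)\leq\delta(E,\bH)$. The lemma follows by induction on the length, because deleting a repeated entry from a list does not increase $\delta$.
\end{proof}

Let us recall Voisin's construction. Let $F$ be a simple vector bundle of rank $r\geq2$ such that
\begin{equation}\tag{$\star$}
F\text{ is globally generated and }\rH^1(X,F)=\rH^2(X,F)=0.
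\end{equation}
Put $g(F)=\dim\Gr(r-1,\rH^0(X,F))$. By \cite[Section 3]{Voi15}, a general $W$ in this Grassmannian gives an exact sequence
\begin{equation}\label{eq:deg}
0\to W\otimes\cO_X\to F\to I_Z\otimes\det F\to0,
\end{equation}
where $Z$ consists of $d(F)+g(F)$ distinct points, and the rational map $W\mapsto Z$ is generically injective. By $(\star)$ and Serre duality, $W^\vee\to\Ext^1(I_Z\otimes\det F,\cO_X)$ is an isomorphism. Thus \eqref{eq:deg} is the universal extension, and $F$ is defined over any extension of $\kk$ over which $Z$ is defined.

\begin{proposition}\label{prop:level}
Let $\bE=(E_1,\dots,E_m)$ be a list of objects, and let $a_1,\dots,a_m$ be nonzero integers. If $\zeta=\sum a_iz(E_i)$ comes from $\CH_0(X_\kk)$, then $\lambda(\zeta)\leq\delta(\bE)$.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to vector bundles.} We modify the list without increasing $\delta$, in such a way that $\zeta$ remains a combination of the $z(E_i)$ with nonzero integer coefficients. Apply Lemma \ref{lem:triangle} to the truncation triangles of the $E_i$. Then apply it to the torsion filtrations and the Harder-Narasimhan filtrations of their cohomology sheaves. In all these triangles $\Hom(F,G)=0$. By Lemma \ref{lem:JH}, we may therefore assume that all $E_i$ are stable sheaves, hence simple.

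For a sheaf $F$ and $n\gg0$, the kernel $F'$ of $\rH^0(X,F(n))\otimes\cO_X\to F(n)$ is a shift of the spherical twist of $F(n)$ by $\cO_X$. So (K3) applies, $F'$ is simple if $F$ is, and $z(F')=-z(F)$. Doing this twice produces a reflexive sheaf, that is, a vector bundle. Line bundles have $z=0$ and $d=0$ and can be discarded. After a further twist, all $E_i$ are simple bundles of rank at least two satisfying $(\star)$.

\emph{Step 2: reduction to points.} Let $L\supseteq\kk$ be a countable algebraically closed field over which all $E_i$ are defined, and put $g=\sum g(E_i)$. Choose an $L$-generic point $(W_i)$ of the product of the Grassmannians. Let $x=(x_1,\dots,x_n)\in X^n$ list the points of the degeneracy loci $Z_1,\dots,Z_m$. Then $n=\sum d(E_i)+g$, and
\begin{equation}\label{eq:points}
\zeta=\sum_{j=1}^n b_j(x_j-o),\qquad b_j\in\ZZ\setminus\{0\}.
\end{equation}
Generic injectivity gives $\trdeg(L(x)/L)=g$. The $E_i$ are defined over $L$ and also over $\kk(x)$, so $K(\bE)\supseteq\fD_L+\fD_{\kk(x)}$ by (K1). It follows that
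$$\dim K(\bE)/\fD_{\kk(x)}\geq\dim\fD_L/\fD_{L(x)}=g.$$
Hence $e:=\trdeg(\kk(x)/\kk)$ satisfies $e\geq\codim K(\bE)+g=n-\delta(\bE)$.

\emph{Step 3: moving $e$ points to $C$.} Let $V\subseteq X^n$ be the smallest closed subvariety defined over $\kk$ which contains $x$. It is irreducible of dimension $e$. The group $\mathrm{Aut}(\CC/\kk)$ fixes $\zeta$ and $o$, and acts transitively on the $\kk$-generic points of $V$. So \eqref{eq:points} holds at a very general point of $V$, and then at every point by specialization. By Mumford's theorem \cite{Mum68}, the space $T=T_xV$ is isotropic for $\sum b_j\mathrm{pr}_j^*\omega$, where $\omega$ is the symplectic form of $X$.

We finish by a variant of the positivity argument of \cite[Section 2]{Voi15}. Choose a maximal subset $J\subseteq\{1,\dots,n\}$ for which there are linear forms $\ell_j$ on $T_{x_j}X$, $j\in J$, that are linearly independent on $T$. Suppose that $t=(t_j)\in T$ is killed by all the $\ell_j$. By maximality, $t_j=0$ for $j\notin J$. For $j\in J$ we have $b_j\omega(t_j,-)=c_j\ell_j$ for some $c_j\in\CC$. Isotropy gives $\sum c_j\ell_j=0$ on $T$, so all $c_j$ vanish and $t=0$. Thus the $\ell_j$ form a basis of $T^\vee$, and $|J|=e$.

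Let $\eta$ be a K\"ahler form in the class of the curve $C$ of (F3). The top form $\bigwedge_{j\in J}\mathrm{pr}_j^*\eta$ is semipositive on the smooth locus of $V$ and positive at $x$, so its integral is positive. Hence $V$ contains a point $x'$ with $x'_j\in C$ for all $j\in J$. Then $\zeta=\sum_{j\notin J}b_j(x_j'-o)$, and (F3) gives $\lambda(\zeta)\leq n-e\leq\delta(\bE)$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:KS}}
The number $d(\cE_y)$ and the rank of the Kodaira-Spencer map are constant on a dense open subset of $Y$. Choose $\kk$ so that $X$, $Y$, $\cE$, this open subset and the constant class $z(\cE_y)$ are defined over $\kk$. Then apply (K2) and Proposition \ref{prop:level} at a $\kk$-generic point $y$. \qed

\section{General semistable objects}\label{sec:general}

In this section we describe the general point of $M_\sigma(v)$. The description parallels Crawley-Boevey's decomposition of quiver varieties \cite{CB02} and the analysis of walls by Bayer and Macr\`i \cite{BM14b}. It serves only as a tool, and we include a proof to keep the paper self-contained.

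Fix $\sigma\in\Stab^\dag(X)$, with central charge $Z$, and a phase $\phi$. All semistable objects are taken to be of phase $\phi$, and we drop $\sigma$ from the notation. We use the following results.
\begin{itemize}
\item[(M1)] The stack $\fM(w)$ of semistable objects of class $w$ is of finite type with affine diagonal. It has a proper good moduli space $M(w)$, whose points are the polystable objects \cite{Tod08,AHLH23}. We give $M(w)$ its reduced structure.
\item[(M2)] The stable locus $M^{\st}(w)$, if nonempty, is smooth and irreducible of dimension $w^2+2$. Indeed, it is open in $M_{\sigma'}(w)$ for $\sigma'$ in a chamber whose closure contains $\sigma$, and the latter space is irreducible by \cite[Theorem 1.3]{BM14a}.
\item[(M3)] Let $f$ be primitive and isotropic with $Z(f)\in\RR_{>0}e^{i\pi\phi}$. For $\sigma'$ as above, $X_f=M_{\sigma'}(f)$ is a projective K3 surface whose points are $\sigma$-semistable objects. The twisted universal family gives an equivalence $\Phi:\rD^b(X)\to\rD^b(X_f,\alpha)$, and the derived fiber of $\Phi(E)$ at $F\in X_f$ is $\RHom(F,E)$ \cite[Section 7]{BM14a}.
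\item[(M4)] The real algebraic classes $w$ with $Z(w)\in\RR e^{i\pi\phi}$ form a space of signature $(1,\rho(X))$. This holds because the real and imaginary parts of $Z$ span a positive plane \cite{Bri08}.
\end{itemize}

We call a class \emph{stable} if it is the class of a stable object, and \emph{effective} if it is a sum, possibly empty, of stable classes. We call it \emph{nef} if it pairs nonnegatively with all stable classes. Nonisomorphic stable objects have $\Hom=\Ext^2=0$, so distinct stable classes pair nonnegatively. Thus a stable class $u$ is either spherical, meaning $u^2=-2$, or nef.

Here is the form in which we will use Proposition \ref{prop:level}.

\begin{corollary}\label{cor:strata}
Let $v_1,\dots,v_n$ be stable classes and $a_1,\dots,a_n$ positive integers. Let $Y\subseteq\prod M^{\st}(v_i)$ be a locally closed subvariety on which $\sum a_iz(F_i)$ has the constant value $\zeta$. Then
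$$\dim Y+\lambda(\zeta)\leq\frac12\sum_i(v_i^2+2).$$
\end{corollary}

\begin{proof}
There are universal families on some variety \'etale over the smooth locus of $Y$, and their joint Kodaira-Spencer map is injective. Choose $\kk$ so that these data and $\zeta$ are defined over $\kk$. Then apply (K2) and Proposition \ref{prop:level} at a $\kk$-generic point.
\end{proof}

\begin{lemma}\label{lem:isotropic}
Let $u$ be a stable class with $u^2\geq0$.
\begin{enumerate}
\item If $u^2=0$, then $u$ is primitive.
\item Let $f$ be effective and isotropic. If $u^2>0$, or if $f$ is stable, then $\langle u,f\rangle\neq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be stable of class $u$. Suppose that $f$ is as in (M3) and that $f-u$ is not effective. Then $E$ is not a Jordan-H\"older factor of any $F\in X_f$, so $\Hom(F,E)=\Ext^2(F,E)=0$. Hence $\Phi(E)[1]$ is a twisted vector bundle of rank $\langle u,f\rangle$. It is nonzero and not rigid, whereas twisted line bundles on a K3 surface are rigid. So $\langle u,f\rangle\geq2$.

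If $u=nf$ with $f$ primitive isotropic and $n\geq2$, then $f-u$ is not effective and $\langle u,f\rangle=0$. This contradiction proves (1). In (2), suppose that $\langle u,f\rangle=1$. Then $f$ is primitive, and $f-u$ pairs negatively with the nef class $u$ in the first case and with the nef class $f$ in the second. So $f-u$ is not effective, which is again a contradiction.
\end{proof}

\begin{lemma}\label{lem:component}
Let $M_0$ be an irreducible component of $M(v)$. There is a decomposition $v=v_1+\dots+v_n$ into stable classes such that $M_0$ is the closure of the image of the direct sum map $\prod M^{\st}(v_i)\to M(v)$, and
\begin{equation}\label{eq:dim}
\sum_i(v_i^2+2)\geq v^2+2.
\end{equation}
\end{lemma}

\begin{proof}
The images of the direct sum maps are countably many irreducible constructible sets which cover $M(v)$. So the Jordan-H\"older factors of a very general point of $M_0$ give a decomposition with the first property.

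Let $U\to\fM(v)$ be a smooth atlas, and let $Y\subseteq U_{\rm red}$ be a smooth irreducible open subset which dominates $M_0$. We may assume that $Y$ and its family are defined over $\kk$. Let $E$ be the object at a very general point $y\in Y$, and let $R$ be its miniversal deformation ring. The trace of an obstruction to deforming $E$ is the obstruction to deforming $\det E$, which vanishes (see \cite{HT10}). The trace map on $\Ext^2(E,E)$ is nonzero, so
$$\dim R\geq 2d(E)-\hom(E,E)+1=d(E)+\tfrac12(v^2+2).$$
Now $\widehat{\cO}_{U,y}$ is a power series ring over $R$. Hence $R_{\rm red}$ is regular, and the Kodaira-Spencer map of $Y$ at $y$ has rank $\dim R$. By (K2) we get $\delta(E)\leq-\frac12(v^2+2)$.

On the other hand, let $F_1,\dots,F_m$ be the distinct factors of $E$. Since $\kappa_{F_j}$ has rank at most $2d(F_j)$, Lemma \ref{lem:JH} gives
$$\delta(E)\geq\delta(F_1,\dots,F_m)\geq-\sum_j d(F_j)\geq-\tfrac12\sum_i(v_i^2+2).$$
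This proves \eqref{eq:dim}.
\end{proof}

\begin{proposition}\label{prop:general}
Suppose that $M(v)$ is nonempty. Then it is irreducible, and it is either a point $T$ or the closure of the image of a map
$$M^{\st}(w)^m\to M(v),\qquad (F_1,\dots,F_m)\mapsto T\oplus F_1\oplus\dots\oplus F_m.$$
Here $T$ is a fixed direct sum, possibly zero, of spherical stable objects, $w$ is a stable class with $w^2\geq0$, and $m=1$ if $w^2>0$.
\end{proposition}

\begin{proof}
We use induction on the maximal length of a semistable object of class $v$. Suppose first that $\langle v,t\rangle<0$ for a stable class $t$. Then $t$ is spherical, $M^{\st}(t)$ is a single point, and this object is a summand of every polystable object of class $v$. So the assertion for $v$ follows from the one for $v-t$.

Now let $v$ be nef, so that $v^2\geq0$. If every component has $n=1$ in Lemma \ref{lem:component}, then $M^{\st}(v)$ is dense and we are done. Otherwise take a component with $n\geq2$, and rewrite \eqref{eq:dim} as
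$$\sum_i\big(\langle v_i,v-v_i\rangle-2\big)\leq-2.$$
A spherical $v_i$ contributes $\langle v_i,v\rangle\geq0$. So some $f=v_i$ with $f^2\geq0$ satisfies $0\leq\langle f,b\rangle\leq1$, where $b=v-f$ is effective and nonzero. We have $b^2=\langle v,b\rangle-\langle f,b\rangle\geq-1$, and hence $b^2\geq0$ as the lattice is even. If $f^2>0$, then (M4) forces $b^2=0$ and $\langle f,b\rangle=1$, contrary to Lemma \ref{lem:isotropic}(2). Therefore $f$ is a stable isotropic class with $\langle v,f\rangle\leq1$.

Consider the decomposition attached to an arbitrary component. By \eqref{eq:dim} it has a nonspherical term. Any such term $u$ satisfies $0\leq\langle u,f\rangle\leq1$, because $f$ is nef. Lemma \ref{lem:isotropic}(2) gives $\langle u,f\rangle=0$, and then $u=f$ by (M4) and Lemma \ref{lem:isotropic}(1). So every component lies in the closure of the image of $M^{\st}(f)\times M(v-f)$, which is irreducible by induction. Thus $M(v)$ is irreducible, and it has the stated form with $w=f$.
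\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Let $M=M(v)$, and let $T$, $w$, $m$ be as in Proposition \ref{prop:general}. Corollary \ref{cor:strata} gives $z(T)=0$, so there is nothing to prove if $M$ is a point. Otherwise $M$ is birational to $\mathrm{Sym}^mM^{\st}(w)$, and $\dim M=2d=m(w^2+2)$.

By a \emph{model} of $M$ we mean an integral proper algebraic space $M'$ with a birational morphism to $M$. We regard $z$ and $\lambda$ as functions on the points of $M'$, and we define $\rS^{\rm SYZ}_\bullet\CH_0(M')$ accordingly. Every model is dominated by a smooth projective model. Throughout this section $N$ denotes a smooth projective model.

\begin{lemma}\label{lem:sym}
Let $x=(x_1,\dots,x_d)\in X^d$ and $\zeta=\sum(x_j-o)$. Then $\zeta^{\times k}=0$ for $k>d$. If $\Psi$ is an $\fS_d$-invariant homomorphism from $\CH_0(X^d)$ to a $\QQ$-vector space, then
$$\Psi[x]=\sum_{k=0}^d\frac1{k!}\,\Psi\big(\zeta^{\times k}\times o^{\times(d-k)}\big).$$
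\end{lemma}

\begin{proof}
Put $u_j=x_j-o$. By (F2), $\zeta^{\times k}$ is the sum of the classes $u_{j_1}\times\dots\times u_{j_k}$ with distinct indices. Compare this with the expansion of $[x]=(o+u_1)\times\dots\times(o+u_d)$.
\end{proof}

The next lemma provides a substitute for the universal family.

\begin{lemma}\label{lem:family}
There is a smooth projective variety $P$ with a family $\cE$ of semistable objects of class $w$ such that $P\to M(w)$ is surjective and generically finite.
\end{lemma}

\begin{proof}
Take the reduced closure of the stable locus in $\fM(w)$, and let $\fN$ be its rigidification by the scalar automorphisms. As $M(w)$ is irreducible, it is the good moduli space of $\fN$, and $\fN\to M(w)$ is an isomorphism over $M^{\st}(w)$. So $\fN$ is properly stable in the sense of Edidin and Rydh. Their version of Kirwan's partial desingularization \cite[Theorem 2.11]{ER21} gives a birational morphism $\fN'\to\fN$, where $\fN'$ is a separated Deligne-Mumford stack whose coarse space is projective over $M(w)$.

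By Chow's lemma for Deligne-Mumford stacks and resolution of singularities, there is a generically finite surjection $P\to\fN'$ with $P$ smooth and projective. The obstruction to lifting $P\to\fN$ to $\fM(w)$ lies in $\rH^2(P,\mathbb{G}_m)$. For a smooth variety this group injects into the Brauer group of the function field. Hence the obstruction vanishes once we replace $P$ by a suitable smooth projective generically finite cover.
\end{proof}

\begin{lemma}\label{lem:MZ}
There is a dense open subset $U\subseteq N$ such that any two points $y,y'\in U$ with $z(y)=z(y')$ have the same class in $\CH_0(N)_\QQ$.
\end{lemma}

\begin{proof}
Start with a dense open subset $U$ of $M$ which lies in the image of $M^{\st}(w)^m$ and over which $N\to M$ is an isomorphism.

Suppose that $w^2>0$, so that $m=1$ and $M(w)\to M$ is bijective. We carry out Markman's Chern class computation \cite{Mar02} and the argument of Marian-Zhao \cite{MZ20} on $P$. After blowing up $P$, we have a morphism $p:P\to N$. Shrink $U$ so that it is an open subset of $M^{\st}(w)$ over which $p$ is finite \'etale. For $F\in U$, consider the perfect complex $\cW$ on $P$ given by the relative $\RHom$ from $\cE$ to $F$. It is represented by vector bundles in degrees $0,1,2$.

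Since $F$ is stable and $\cE_t$ is semistable of the same class, $\Hom(\cE_t,F)$ and $\Ext^2(\cE_t,F)$ vanish unless $t$ lies in the finite set $\Sigma=p^{-1}(F)$. Near $t\in\Sigma$, the complex $\cW$ is quasi-isomorphic to a complex
$$\cO_P\to\cO_P^{\oplus 2d}\to\cO_P$$
whose differentials vanish at $t$. Their derivatives at $t$ are the Yoneda products with Kodaira-Spencer classes. The Kodaira-Spencer map at $t$ is bijective, and the Yoneda pairing on $\Ext^1(F,F)$ is perfect. So the entries of each differential form a system of local coordinates at $t$.

Let $\beta$ be the blowup of $P$ along $\Sigma$, with exceptional divisor $D$. By the local description, the derived pullback $\beta^*\cW$ has $\cH^0=0$ and $\cH^2\cong\cO_D$. The sheaf $\cH^1$ has torsion subsheaf $\cO_D(D)$, and the quotient $Q$ is locally free of rank $2d-2$. Therefore
$$c(Q)=\beta^*c(-\cW)\cdot(1-D^2)^{-1}.$$
We have $D\cdot\beta^*c_i(-\cW)=0$ for $i>0$, so the part of codimension $2d$ reads $0=\beta^*c_{2d}(-\cW)+D^{2d}$. As $\beta_*D^{2d}=-[\Sigma]$, we obtain
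$$p_*c_{2d}(-\cW)=\deg(p)\cdot[F]\quad\text{in }\CH_0(N).$$
By Grothendieck-Riemann-Roch, the left side depends in $\CH_0(N)_\QQ$ only on $\ch(F)\in\CH^*(X)_\QQ$. The latter is determined by $w$ and $z(F)$.

Suppose now that $w^2=0$, and let $X_w$ and $\Phi$ be as in (M3). If $\sum z(F_j)=\sum z(F_j')$ for two points of $M^{\st}(w)^m$, then $\bigoplus F_j$ and $\bigoplus F'_j$ have the same class in $K_0(X)_\QQ$. Apply $\Phi$, tensor with a nonzero $\alpha^{-1}$-twisted vector bundle, and take $\ch_2$. This gives $\sum[F_j]=\sum[F_j']$ in $\CH_0(X_w)$. The rational map $X_w^m\dashrightarrow N$ induces an $\fS_m$-invariant map on zero cycles. We conclude by Lemma \ref{lem:sym} for the K3 surface $X_w$.
\end{proof}

We next construct an incidence variety as in \cite{OG13,SYZ20}.

\begin{proposition}\label{prop:incidence}
There is a smooth projective variety $\Gamma$ with generically finite surjections $p:\Gamma\to N$ and $q=(q_1,\dots,q_d):\Gamma\to X^d$ such that
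$$z(p(t))=\sum_{j=1}^d(q_j(t)-o)\quad\text{for all }t\in\Gamma.$$
\end{proposition}

\begin{proof}
Let $P'$ be a smooth projective variety resolving the rational map $P^m\dashrightarrow N$. It carries a family of objects which induces $P'\to M$. Hence for each $e\geq0$ the set
$$R_e=\Big\{(t,x)\in P'\times X^e~\Big|~z(t)=\sum_{j=1}^e(x_j-o)\Big\}$$
is a countable union of closed subvarieties. Let $e$ be minimal such that one of these subvarieties surjects onto $P'$. Corollary \ref{cor:strata}, with $Y$ a point, shows that $e\leq d$. Cutting by hyperplanes and resolving, we obtain a generically finite surjection $\Gamma\to P'$ and a morphism $q:\Gamma\to X^e$.

A very general $t\in\Gamma$ has level $e$. The fiber of $q$ through $t$ has dimension $2d-\dim q(\Gamma)$. The function $z$ is constant on it, and near $t$ it maps quasi-finitely to $M^{\st}(w)^m$. Corollary \ref{cor:strata} gives
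$$2d-\dim q(\Gamma)+e\leq d.$$
Since $\dim q(\Gamma)\leq2e\leq2d$, this forces $e=d$ and $q(\Gamma)=X^d$.
\end{proof}

For $k\geq1$, let $A_k\subseteq\CH_0(X^k)$ be the $\QQ$-vector space spanned by the classes $\zeta^{\times k}$ with $\deg\zeta=0$. For smooth moduli spaces and rational coefficients, the following description is due to Vial \cite{Vi20}; see also \cite{MV22}.

\begin{proposition}\label{prop:Theta}
For every model $M'$ of $M$, there is an isomorphism
$$\Theta:\CH_0(M')\to\ZZ\oplus A_1\oplus\dots\oplus A_d,\qquad [y]\mapsto\big(1,z(y),z(y)^{\times2},\dots,z(y)^{\times d}\big).$$
For $0\leq i\leq d$, it maps $\rS_i^{\rm SYZ}\CH_0(M')$ onto $\ZZ\oplus A_1\oplus\dots\oplus A_i$.
\end{proposition}

\begin{proof}
Choose $N$ dominating $M'$, and take $\Gamma$ as in Proposition \ref{prop:incidence}. The map $t\mapsto z(p(t))^{\times k}$ is induced by a correspondence, so it respects rational equivalence on $\Gamma$. Every curve in $M'$ is dominated by a curve in $\Gamma$. Hence every rationally trivial zero cycle on $M'$ has a nonzero multiple which is the image of a rationally trivial cycle on $\Gamma$. As $\CH_0(X^k)$ is torsion free, $\Theta$ is well defined.

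To prove injectivity, consider
$$\Psi=\frac1{\deg q}\,p_*q^*:\CH_0(X^d)\to\CH_0(N)_\QQ.$$
Let $V\subseteq X^d$ be a dense $\fS_d$-invariant open subset over which $q$ is finite \'etale, and such that $p(q^{-1}(V))$ lies in the set $U$ of Lemma \ref{lem:MZ}. For $x\in V$, all points of $p(q^{-1}(\fS_d\cdot x))$ have the same $z$, hence the same class in $\CH_0(N)_\QQ$. The points of a dense open subset generate $\CH_0$ of a smooth projective variety. It follows that $\Psi$ is $\fS_d$-invariant and that $\Psi\circ q_*=p_*$. Lemma \ref{lem:sym} now gives, for every $y\in N$,
\begin{equation}\label{eq:inverse}
[y]=\sum_{k=0}^d\frac1{k!}\,\Psi\big(z(y)^{\times k}\times o^{\times(d-k)}\big)\quad\text{in }\CH_0(N)_\QQ.
\end{equation}
So the kernel of $\Theta$ on $\CH_0(N)$ is torsion. Since $\Psi\otimes\QQ$ is surjective and $\Alb(X^d)=0$, we have $\Alb(N)=0$. By (F1), $\Theta$ is injective on $\CH_0(N)$. It factors through the surjection $\CH_0(N)\to\CH_0(M')$, so it is injective on $\CH_0(M')$ too.

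By Lemma \ref{lem:sym}, the image $B_i$ of $\rS_i^{\rm SYZ}\CH_0(M')$ lies in $\ZZ\oplus A_1\oplus\dots\oplus A_i$. Conversely, let $\zeta\in\rS_i(X)$ have degree zero. By (F3) and the surjectivity of $q$, each $t\zeta$ with $t\in\QQ$ equals $z(y)$ for a point $y$ of level at most $i$. The vectors $(1,t,\dots,t^i)$, $t\in\QQ$, generate the group $\ZZ\oplus\QQ^i$. Indeed, their $k$-th finite difference with steps $h,1,\dots,1$ vanishes in degrees less than $k$ and equals $k!\,h$ in degree $k$. Hence $B_i$ contains $\ZZ$ and $\QQ\cdot\zeta^{\times k}$ for $1\leq k\leq i$.

By (F3), any class of degree zero is a finite sum of classes $u_j=x_j-o$. By (F2),
$$\Big(\sum_ju_j\Big)^{\times k}=\sum_{|J|=k}\Big(\sum_{j\in J}u_j\Big)^{\times k}.$$
Thus $B_i$ contains $A_k$ for $k\leq i$. The case $i=d$ shows that $\Theta$ is surjective.
\end{proof}

In particular, the orbits in any model are exactly the fibers of $z$.

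\begin{lemma}\label{lem:lower}
Let $M'$ be a model of $M$, let $U'\subseteq M'$ be a dense open subset, and let $0\leq i\leq d$.
\begin{enumerate}
\item If $y\in M'$ has level at most $i$, then $O_y$ contains a closed subvariety of dimension $d-i$ which meets $U'$.
\item There is a closed subvariety of dimension $d+i$ which meets $U'$ and is swept out by constant cycle subvarieties of dimension $d-i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $N$ dominating $M'$. Choose a dense open subset $V\subseteq X^d$ over which $q$ is finite \'etale, and such that $q^{-1}(V)$ maps quasi-finitely to $U'$. Write $z(y)=\sum_{j\leq i}(x_j-o)$. By (F4), there are points $x_j'\in O_{x_j}$ and curves $C_{i+1},\dots,C_d$ consisting of points of class $o$ such that
$$B=\{(x_1',\dots,x_i')\}\times C_{i+1}\times\dots\times C_d$$
meets $V$. The image in $M'$ of a component of $q^{-1}(B)$ which meets $q^{-1}(V)$ proves (1). For (2), replace the point $(x_1',\dots,x_i')$ by $X^i$.
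\end{proof}

\subsection*{Proof of Theorem \ref{mainthm}}
The degree of $c_2$ is fixed by $v$, so (1) follows from Proposition \ref{prop:Theta}.

For (2), let $Y\subseteq O_E$ be an irreducible subvariety. There is a decomposition $v=\sum v_i$ into stable classes such that $Y$ is dominated by a subvariety $Y'\subseteq\prod M^{\st}(v_i)$. The direct sum map has finite fibers, so $\sum(v_i^2+2)\leq2d$. By (1), $\sum z(F_i)=z(E)$ on $Y'$. Corollary \ref{cor:strata} gives
$$\dim Y\leq\dim Y'\leq d-\lambda(E).$$
The opposite inequality for $\dim O_E$ and the density follow from Lemma \ref{lem:lower}(1). Finally, (2) shows that the two filtrations have the same generators. \qed

\section{Applications: other filtrations and birational models}\label{sec:app}

Let $M'$ be a model of $M$. By Propositions \ref{prop:incidence} and \ref{prop:Theta}, there are points with $z=0$, and they all have the same class $c\in\CH_0(M')$. We state the definitions of \cite{BFMS19,Vi20} in a form which does not require smoothness.

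\begin{definition}
The \emph{co-radical filtration} $\rR_i\CH_0(M')$ is the kernel of
$$\CH_0(M')\to\CH_0\big((M')^{i+1}\big),\qquad[y]\mapsto([y]-c)^{\times(i+1)}.$$
The subgroup $\rS_i^{\rm BFMS}\CH_0(M')$ is the kernel of
$$\CH_0(M')\to\CH_0\big((M')^{i+2}\big),\qquad[y]\mapsto[y]\times([y]-c)^{\times(i+1)}.$$
The subgroup $\rS_i^{\rm small}\CH_0(M')$ is generated by the point classes which lie in $\rS_i^{\rm BFMS}\CH_0(M')$.
\end{definition}

Both maps are signed sums of proper pushforwards, so they are well defined. When $M'$ is smooth, the second is $\gamma\mapsto\gamma\cdot\overline\Delta_{0,1}\cdots\overline\Delta_{0,i+1}$, where $\overline\Delta=\Delta-M'\times c$ as in \cite{BFMS19}.

\begin{proposition}\label{prop:compare}
On every model $M'$, the filtrations $\rS_\bullet^{\rm SYZ}$, $\rS_\bullet^{\rm small}$, $\rS_\bullet^{\rm BFMS}$ and $\rR_\bullet$ of $\CH_0(M')$ coincide.
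\end{proposition}

\begin{proof}
The inclusions $\rS_i^{\rm small}\subseteq\rS_i^{\rm BFMS}\subseteq\rR_i$ are clear. Choose a smooth projective model $N$ dominating $M'$.

Let $y\in N$ have level $l\leq i$, and write $z(y)=u_1+\dots+u_l$ with $u_j=x_j-o$. By \eqref{eq:inverse} and Lemma \ref{lem:sym}, we have $[y]-c=\Psi(\gamma)$, where
$$\gamma=(o+u_1)\times\dots\times(o+u_l)\times o^{\times(d-l)}-o^{\times d}.$$
Each term in the expansion of $\gamma^{\times(i+1)}$ contains some $u_j$ twice, and so vanishes by (F2). Applying the product of $i+1$ copies of the correspondence $\Psi$, we see that $([y]-c)^{\times(i+1)}$ is torsion. It is then zero by (F1). Pushing forward to $M'$ gives $\rS_i^{\rm SYZ}\subseteq\rS_i^{\rm small}$.

For $k>i$, the assignment
$$(y_0,\dots,y_i)\mapsto z(y_0)^{\times(k-i)}\times z(y_1)\times\dots\times z(y_i)$$
respects rational equivalence on $(M')^{i+1}$. This follows by lifting to $\Gamma^{i+1}$, as in the proof of Proposition \ref{prop:Theta}. The resulting homomorphism sends $([y]-c)^{\times(i+1)}$ to $z(y)^{\times k}$. Hence the components of $\Theta$ of degree $k>i$ vanish on $\rR_i$, and Proposition \ref{prop:Theta} gives $\rR_i\subseteq\rS_i^{\rm SYZ}$.
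\end{proof}

Theorem \ref{mainthm} and Proposition \ref{prop:compare} give the equalities in Theorem \ref{mainthm2}. Its last assertion follows from Proposition \ref{prop:Theta}, applied to $M$ and to the moduli space $X^{[d]}$.

\subsection*{Proof of Theorem \ref{thm:bir}}
By Huybrechts \cite[Theorem 2.5]{Huy03}, $N$ and $N'$ are the central fibers of smooth proper families $\cN$ and $\cN'$ over a disc, with a bimeromorphic map $\cN\dashrightarrow\cN'$ which restricts to $f$ and is an isomorphism over the punctured disc. Let $\cG$ be its graph. The central fiber $G$ of $\cG$ is an effective algebraic cycle on $N\times N'$. Its class is the limit of classes of graphs of isomorphisms, so $G_*$ is an isomorphism on rational homology.

For $y\in N$, let $G_y\subseteq N'$ be the fiber over $y$ of the support of $G$. We claim that all points of $G_y$ have class $f_*[y]$. By Hironaka's theorem, after shrinking the disc there is a finite sequence of blowups with smooth centers $\widehat\cN\to\cN$ which factors through a surjection $\widehat\cN\to\cG$. The fibers of a blowup with smooth center are projective spaces, and every map from $\PP^1$ lifts to the blowup. By induction, the fibers of $\widehat\cN\to\cN$ are connected by chains of rational curves. Hence all points of $G_y$ are rationally equivalent in $N'$. Now let $a:\widetilde N\to N$ and $b:\widetilde N\to N'$ resolve $f$, so that $f_*=b_*a_*^{-1}$. For $t\in a^{-1}(y)$, the point $y'=b(t)$ lies in $G_y$ and has class $f_*[y]$. This proves the claim.

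Let $Y\subseteq O_y$ be a closed subvariety of dimension $e$. By the claim, the closed set $Y'=\bigcup_{s\in Y}G_s$ is contained in $O_{y'}$. The class $G_*[Y]\in\rH_{2e}(N',\QQ)$ is nonzero and is supported on $Y'$, so $\dim Y'\geq e$. Thus $\dim O_{y'}\geq\dim O_y$, and equality follows by symmetry. \qed

\medskip

Let $v=2v_0$ with $v_0^2=2$, and let $\sigma$ be $v$-generic. Then $M=M_\sigma(v)$ has a symplectic resolution $\widetilde M\to M$, which is a projective hyper-K\"ahler tenfold \cite{OG99,LS06,MZh16}. The space $M$ is the union of three strata. They consist of the stable objects, of the sums $F\oplus F'$ with $F\not\cong F'$, and of the sums $F^{\oplus2}$, where $F,F'\in M^{\st}(v_0)$. The fibers of the resolution over these strata have dimension $0$, $1$ and $3$ respectively.

If $N$ is a smooth projective variety birational to $\widetilde M$, the isomorphism $\CH_0(N)\cong\CH_0(\widetilde M)$ matches the point classes. So $z$, $\lambda$, $c$ and all the filtrations are defined on $N$.

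\begin{theorem}\label{thm:OG}
Let $N$ be a projective hyper-K\"ahler manifold birational to $\widetilde M$.
\begin{enumerate}
\item Two points of $N$ are rationally equivalent if and only if they have the same $z$. Moreover, $\dim O_y=5-\lambda(y)$ for all $y\in N$.
\item The filtrations $\rS_\bullet$, $\rS_\bullet^{\rm SYZ}$, $\rS_\bullet^{\rm small}$, $\rS_\bullet^{\rm BFMS}$ and $\rR_\bullet$ of $\CH_0(N)$ coincide, and $\CH_0(N)\cong\CH_0(X^{[5]})$ as filtered groups.
\item For $0\leq i\leq5$, there is a subvariety of codimension $i$ in $N$ swept out by constant cycle subvarieties of dimension $i$, as predicted by \cite[Conjecture 0.4]{Voi16}.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Propositions \ref{prop:Theta} and \ref{prop:compare} and Lemma \ref{lem:lower} to a common resolution $M'$ of $N$ and $\widetilde M$, taking for $U'$ an open subset on which $M'\to N$ is an isomorphism. It only remains to show that $\dim O_y\leq5-\lambda(y)$. By Theorem \ref{thm:bir}, we may assume that $N=\widetilde M$.

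Let $Y\subseteq O_y$ be irreducible, and consider the stratum of $M$ which contains the image of its generic point. Apply Corollary \ref{cor:strata} to $M^{\st}(v)$, to $M^{\st}(v_0)^2$, or to $M^{\st}(v_0)$ with $a_1=2$. The image of $Y$ then has dimension at most $5-\lambda(y)$, $4-\lambda(y)$ or $2-\lambda(y)$ respectively. Adding the fiber dimensions $0$, $1$ and $3$ gives $\dim Y\leq5-\lambda(y)$ in each case.
\end{proof}

\begin{remark}
One expects $\rS_\bullet\CH_0=\rR_\bullet\CH_0$ on every projective hyper-K\"ahler manifold, and we do not prove this. Already in degree zero it requires the existence of a Lagrangian constant cycle subvariety. Apart from Theorem \ref{thm:bir}, our arguments use the surface $X$ itself. In particular, the sequence \eqref{eq:deg} uses $\cO_X$, and we make no claim for twisted K3 surfaces.
\end{remark}

\begin{thebibliography}{BFMS22}

\bibitem[AHH23]{AHLH23} J.~Alper, D.~Halpern-Leistner and J.~Heinloth, \emph{Existence of moduli spaces for algebraic stacks}, Invent. Math. 234 (2023).

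\bibitem[BFMS22]{BFMS19} I.~Barros, L.~Flapan, A.~Marian and R.~Silversmith, \emph{On product identities and the Chow rings of holomorphic symplectic varieties}, Selecta Math. 28 (2022); arXiv:1912.13419.

\bibitem[BM14a]{BM14a} A.~Bayer and E.~Macr\`i, \emph{Projectivity and birational geometry of Bridgeland moduli spaces}, J. Amer. Math. Soc. 27 (2014).

\bibitem[BM14b]{BM14b} A.~Bayer and E.~Macr\`i, \emph{MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations}, Invent. Math. 198 (2014).

\bibitem[BV04]{BV04} A.~Beauville and C.~Voisin, \emph{On the Chow ring of a K3 surface}, J. Algebraic Geom. 13 (2004).

\bibitem[Bri08]{Bri08} T.~Bridgeland, \emph{Stability conditions on K3 surfaces}, Duke Math. J. 141 (2008).

\bibitem[CLZZ24]{CLZZ} Z.~Chen, Z.~Li, R.~Zhang and X.~Zhang, \emph{Filtrations on the derived category of twisted K3 surfaces}, arXiv:2402.13793.

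\bibitem[CB02]{CB02} W.~Crawley-Boevey, \emph{Decomposition of Marsden-Weinstein reductions for representations of quivers}, Compositio Math. 130 (2002).

\bibitem[CB03]{CB03} W.~Crawley-Boevey, \emph{Normality of Marsden-Weinstein reductions for representations of quivers}, Math. Ann. 325 (2003).

\bibitem[ER21]{ER21} D.~Edidin and D.~Rydh, \emph{Canonical reduction of stabilizers for Artin stacks with good moduli spaces}, Duke Math. J. 170 (2021); arXiv:1710.03220.

\bibitem[FFZ21]{FFZ21} S.~Floccari, L.~Fu and Z.~Zhang, \emph{On the motive of O'Grady's ten-dimensional hyper-K\"ahler varieties}, Commun. Contemp. Math. 23 (2021); arXiv:1911.06572.

\bibitem[Huy03]{Huy03} D.~Huybrechts, \emph{The K\"ahler cone of a compact hyperk\"ahler manifold}, Math. Ann. 326 (2003).

\bibitem[HT10]{HT10} D.~Huybrechts and R.~Thomas, \emph{Deformation-obstruction theory for complexes via Atiyah and Kodaira-Spencer classes}, Math. Ann. 346 (2010).

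\bibitem[LS06]{LS06} M.~Lehn and C.~Sorger, \emph{La singularit\'e de O'Grady}, J. Algebraic Geom. 15 (2006).

\bibitem[LZ22]{LZ22} Z.~Li and R.~Zhang, \emph{Beauville-Voisin filtrations on zero cycles of moduli space of stable sheaves on K3 surfaces}, arXiv:2201.00493.

\bibitem[MZ20]{MZ20} A.~Marian and X.~Zhao, \emph{On the group of zero-cycles of holomorphic symplectic varieties}, \'Epijournal G\'eom. Alg\'ebrique 4 (2020).

\bibitem[Mar02]{Mar02} E.~Markman, \emph{Generators of the cohomology ring of moduli spaces of sheaves on symplectic surfaces}, J. Reine Angew. Math. 544 (2002).

\bibitem[MV22]{MV22} O.~Martin and C.~Vial, \emph{Effective zero-cycles and the Bloch-Beilinson filtration}, arXiv:2208.10026.

\bibitem[Maz26]{Maz26} C.~Mazzanti, \emph{Zero-cycles on moduli spaces of twisted sheaves and applications to double EPW quartics}, arXiv:2605.18245.

\bibitem[MZ16]{MZh16} C.~Meachan and Z.~Zhang, \emph{Birational geometry of singular moduli spaces of O'Grady type}, Adv. Math. 296 (2016).

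\bibitem[Mum68]{Mum68} D.~Mumford, \emph{Rational equivalence of $0$-cycles on surfaces}, J. Math. Kyoto Univ. 9 (1968).

\bibitem[OG99]{OG99} K.~O'Grady, \emph{Desingularized moduli spaces of sheaves on a K3}, J. Reine Angew. Math. 512 (1999).

\bibitem[OG13]{OG13} K.~O'Grady, \emph{Moduli of sheaves and the Chow group of K3 surfaces}, J. Math. Pures Appl. 100 (2013).

\bibitem[Roi80]{Roi80} A.~Roitman, \emph{The torsion of the group of $0$-cycles modulo rational equivalence}, Ann. of Math. 111 (1980).

\bibitem[SYZ20]{SYZ20} J.~Shen, Q.~Yin and X.~Zhao, \emph{Derived categories of K3 surfaces, O'Grady's filtration, and zero-cycles on holomorphic symplectic varieties}, Compos. Math. 156 (2020); arXiv:1705.06953.

\bibitem[Tod08]{Tod08} Y.~Toda, \emph{Moduli stacks and invariants of semistable objects on K3 surfaces}, Adv. Math. 217 (2008).

\bibitem[Via22]{Vi20} C.~Vial, \emph{On the birational motive of hyper-K\"ahler varieties}, J. Math. Pures Appl. 163 (2022); arXiv:2010.00099.

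\bibitem[Voi15]{Voi15} C.~Voisin, \emph{Rational equivalence of $0$-cycles on K3 surfaces and conjectures of Huybrechts and O'Grady}, in: Recent advances in algebraic geometry, London Math. Soc. Lecture Note Ser. 417 (2015); numbering as in arXiv:1208.0916.

\bibitem[Voi16]{Voi16} C.~Voisin, \emph{Remarks and questions on coisotropic subvarieties and $0$-cycles of hyper-K\"ahler varieties}, in: K3 surfaces and their moduli, Progr. Math. 315 (2016); arXiv:1501.02984.

\end{thebibliography}

\end{document}
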